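\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\bk}[1]{\langle#1\rangle}
\newcommand{\Bk}[1]{\bigl\langle#1\bigr\rangle}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\RPC}{\mathrm{RPC}}
\DeclareMathOperator*{\Av}{Av}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Overlap locking and ultrametric states\\ in the Edwards--Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the nearest-neighbor Gaussian Edwards--Anderson model in any fixed dimension and at any positive temperature, with or without a Gaussian field.
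Its order parameter is defined, as in the theory of stochastic stability, through a mean-field perturbation whose strength tends to zero.
We prove that the joint law of the spin and link overlaps converges to a Ruelle cascade, and that the overlaps in a large fixed window coincide with the overlaps of the whole system.
The second statement is the prediction of replica symmetry breaking theory on window overlaps.
We deduce that a trivial link overlap forces a trivial spin overlap, which excludes the ``trivial-nontrivial'' scenario in this setting.
We also deduce that the unperturbed model always has an ultrametric metastate.
If the link overlap fluctuates under open, periodic or fixed boundary conditions, this metastate can be chosen to break replica symmetry.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{s:intro}

The order parameter of a mean-field spin glass is the law of the overlap between two replicas, and the overlaps among many replicas are ultrametric \cite{MPV,Pultra,Pbook}.
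How much of this description survives in the short-range model of Edwards and Anderson (EA) \cite{EA} is an old question.
One part of it is whether the overlap fluctuates at all, which the droplet theory denies \cite{FH}.
Another part is what a fluctuating overlap would mean in a system with a geometry.
The present paper is about the second part.

It helps to recall how order is defined for a ferromagnet.
One applies a uniform field, takes the infinite-volume limit, and then removes the field.
This procedure has three properties.
The magnetization has a limit, which is a one-sided derivative of the free energy.
The same magnetization is seen in a large fixed window, so it belongs to a Gibbs state of the model without a field.
Finally, by a theorem of Griffiths \cite{Gr}, it is at least as large as the long-range order present at zero field.

For spin glasses the role of the field is played by a weak Gaussian mean-field interaction with terms of all orders.
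This is the approach of stochastic stability \cite{AC,GG}.
Franz, M\'ezard, Parisi and Peliti \cite{FMPP} used it to define the overlap distribution of a short-range system and to relate it to dynamics.
To our knowledge the analogues of the three properties have not been established, and the second has been the subject of a long dispute.
Newman and Stein \cite{NS98} stressed that pure states are probed by the overlap in a window much smaller than the system, and that the global overlap may behave quite differently.
Replica symmetry breaking (RSB) theory predicts that the two overlaps agree \cite{MPRR,MPRRZ,P08}.
In the trivial-nontrivial (TNT) scenario \cite{KM,PY} they do not: system-size domain walls make the global spin overlap fluctuate, while the link overlap and the window overlaps are trivial.

Our aim is to prove all three properties for the nearest-neighbor Gaussian model, in every fixed dimension and at every positive temperature.
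We let the variance per site $t_L$ of the perturbation in a box of side $L$ satisfy $1/L\ll t_L\ll1$.
The array of spin and link overlaps then converges to a Ruelle cascade (Theorem~\ref{t:limit}), and the window overlaps are locked to the global ones (Theorem~\ref{t:lock}).
It follows that the TNT scenario does not occur in this limit (Theorem~\ref{t:TNT}).
Locking also carries the cascade over to the model with no perturbation, which therefore has an ultrametric metastate (Theorem~\ref{t:meta}).
This state dominates the states given by the usual boundary conditions, in the sense of a Griffiths-type inequality (Theorem~\ref{t:Gr}).

We do not prove that the cascade is nontrivial for any parameters.
Nor do we prove ultrametricity for the unperturbed model with periodic boundary conditions.
See section~\ref{s:dis}.

Let us describe the closest earlier results.
In fixed dimension, Contucci, Mingione and Starr \cite{CMS} obtained the Ghirlanda--Guerra identities and ultrametricity for the global link overlap of a generically perturbed model.
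Such a statement leaves open what is seen in a window, and hence does not describe Gibbs states.
For windows, Arguin and Damron \cite{AD} proved stochastic stability of the link overlap, and Read \cite{Read} derived ultrametricity under further hypotheses, including that the overlap takes finitely many values.
The law of a window overlap was identified by Franz and Toninelli \cite{FT} in the limit of infinite interaction range.
Aronow, Lopatto, Marinari and Parisi \cite{ALMP} identified it in the limit $d\to\infty$, on length scales that depend on $d$.
Franz, Parisi and Ricci-Tersenghi \cite{FPR2} proved overlap locking \cite{FPR1} in one-dimensional long-range models, whose Hamiltonian contains a mean-field interaction at every scale.

Two ideas in our proof come from these works.
One is the concavity of the free energy in the variances of the couplings \cite{CHI,ALMP,FPR2}.
The other is the comparison of a mean-field interaction with the same interaction acting inside blocks \cite{GT,FT,FPR2}.
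In the nearest-neighbor model there is no interaction at large scales to which the second idea could be applied, and the perturbation is invisible in a fixed window.
What we add is that a single number, the slope of the free energy at zero perturbation, bounds a convex function of the window overlap from above and the same function of the global overlap from below.
Jensen's inequality goes the other way, so it must be an equality.

\medskip
Section~\ref{s:def} defines the model, and section~\ref{s:main} states and discusses the theorems.
They are proved in section~\ref{s:proof}.
Section~\ref{s:dis} lists what remains open.
The Gaussian inequalities that we use are collected in Appendix~\ref{s:gauss}.

\section{Definitions}
\label{s:def}

\subsection{The Edwards--Anderson model}

Fix a dimension $d\ge1$, an inverse temperature $\beta>0$, and a field strength $h\ge0$.
Let $\La_L=\{1,\ldots,L\}^d$.
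A cube is a translate of some $\La_M$ with $M\ge2$.
We write $B(V)$ for the set of nearest-neighbor bonds inside a cube $V$.
The spins take the values $\sigma_x=\pm1$, and $\sigma_A=\prod_{x\in A}\sigma_x$ for a finite set $A$.
In particular $\sigma_b=\sigma_x\sigma_y$ for a bond $b=\{x,y\}$.

The disorder consists of independent standard Gaussian variables $J_b$ and $g_x$, indexed by the bonds and sites of $\Z^d$.
The Hamiltonian in a cube $V$ is
\begin{equation}
H_V(\sigma)=-\sum_{b\in B(V)}J_b\,\sigma_b-h\sum_{x\in V}g_x\,\sigma_x .
\end{equation}
On $\La_L$, with $L\ge3$, we add a boundary term $H^\partial_L$ for one of three \emph{standard boundary conditions}: open, periodic, or fixed with boundary spins independent of the disorder.
Its couplings are taken from the bonds leaving $\La_L$.
Thus $H_L^\partial$ is a sum of at most $2dL^{d-1}$ products of one or two spins at the boundary, with independent standard Gaussian coefficients.

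The spin overlap and the link overlap of two configurations in $V$ are
\begin{equation}
R_V=\frac1{|V|}\sum_{x\in V}\sigma_x\sigma'_x,\qquad
Q_V=\frac1{|B(V)|}\sum_{b\in B(V)}\sigma_b\sigma'_b .
\end{equation}
We set $O_V=(R_V,Q_V)\in[-1,1]^2$, and write $O_L=(R_L,Q_L)$ when $V=\La_L$.
A \emph{window} of side $M$ is a translate of $\La_M$ contained in $\La_L$.
The uniform average over these windows is denoted by $\Av_V$.

\subsection{The perturbed system}

We call a function
\begin{equation}
\xi(r,q)=\sum_{j,k\ge0,\ j+k\ge1}w_{jk}\,r^jq^k
\end{equation}
\emph{admissible} if all $w_{jk}>0$, if $\sum(j+k)^2w_{jk}<\infty$, and if its Hessian is at least $2\kappa$ times the identity on $[-1,1]^2$ for some $\kappa>0$.
An example is $e^r+e^q+e^{r+q}-3$.

The monomial $R_V^jQ_V^k$ is a convex combination of the functions $\sigma_A\sigma'_A$ with $A\subset V$.
It is therefore the covariance of a Gaussian field $Y_V^{jk}(\sigma)$ that is a linear combination of the $\sigma_A$ with independent centered coefficients.
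Taking these fields independent of each other and of the disorder, we define
\begin{equation}
X_V^\xi(\sigma)=\sum_{j,k}\sqrt{|V|\,w_{jk}}\;Y^{jk}_V(\sigma),\qquad
\E\,X^\xi_V(\sigma)X^\xi_V(\sigma')=|V|\,\xi(O_V).
\end{equation}
For $t\ge0$, let $\bk{\cdot}_{L,t}$ be the average over independent replicas $\sigma^1,\sigma^2,\ldots$ with weight
\begin{equation}
\exp\bigl[-\beta H_{\La_L}(\sigma)-\beta H^\partial_L(\sigma)+\sqrt t\,X^\xi_{\La_L}(\sigma)\bigr].
\label{e:weight}
\end{equation}
The unperturbed EA model is the case $t=0$.
The overlaps of replicas $a$ and $b$ are written $O_V^{ab}$, and $O_V$ means $O_V^{12}$ inside brackets.
All laws of overlaps refer to the joint expectation $\E\bk{\cdot}$.

Let $Z$ be the sum of \eqref{e:weight} over $\sigma$, and put $p_L(t\xi)=L^{-d}\,\E\log Z$.

\begin{lemma}[Infinite-volume limit]\label{L:limit}
The limit $p(t\xi)=\lim_{L\to\infty}p_L(t\xi)$ exists and is the same for all standard boundary conditions.
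Moreover, for $0\le t\le1$,
\begin{equation}
p_L(t\xi)\le p(t\xi)+\frac CL,\qquad p_L(0)\ge p(0)-\frac CL,
\label{e:finite}
\end{equation}
where $C$ depends only on $d$, $\beta$, $h$ and $\xi$.
\end{lemma}

This is proved in section~\ref{s:blocks}.
By Lemma~\ref{L:gauge}, the function $t\mapsto p(t\xi)$ is concave with slope between $0$ and $\xi(1,1)/2$.
We can thus define
\begin{equation}
s(\xi)=\lim_{t\downarrow0}\frac{p(t\xi)-p(0)}t=\sup_{t>0}\frac{p(t\xi)-p(0)}t,
\qquad a(\xi)=\xi(1,1)-2s(\xi).
\label{e:slope}
\end{equation}
A sequence $t_L>0$ is \emph{slowly vanishing} if
\begin{equation}
t_L\to0\quad\text{and}\quad L\,t_L\to\infty .
\end{equation}
The perturbation is then negligible compared with the volume, but large compared with the surface.

\subsection{Ruelle cascades}
\label{s:RPC}

Let $(S^{ab})_{a,b\ge1}$ be a symmetric random array, with bounded scalar or vector entries, whose law is invariant under permutations of the indices.
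It satisfies the \emph{Ghirlanda--Guerra identities} \cite{GG} if
\begin{equation}
n\,\E\bigl[F\,f(S^{1,n+1})\bigr]=\E F\;\E f(S^{12})+\sum_{l=2}^n\E\bigl[F\,f(S^{1l})\bigr]
\label{e:GG}
\end{equation}
for all $n\ge2$, all bounded measurable $f$, and all bounded measurable functions $F$ of $(S^{ab})_{a<b\le n}$.
We use the following result; see \cite{Pultra} and \cite[Section 2.4]{Pbook}.

\begin{theorem}[Panchenko; positivity is due to Talagrand]\label{t:Pan}
Suppose that such an array is scalar and positive semidefinite, has unit diagonal, and satisfies \eqref{e:GG}.
Then almost surely $S^{12}\ge0$, and the array is ultrametric: the minimum of $S^{12},S^{13},S^{23}$ is attained at least twice.
The law of the array is determined by the law $\mu$ of $S^{12}$.
It is that of the Ruelle probability cascade $\RPC(\mu)$.
\end{theorem}

We call a probability measure $\zeta$ on $[0,1]^2$ \emph{ordered} if its support is totally ordered coordinatewise.
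The map $(r,q)\mapsto(r+q)/2$ then has a continuous nondecreasing inverse $\Phi$ on the image of the support.
Let $\mu$ be the image of $\zeta$ under this map.
We define $\RPC(\zeta)$ as the law of $(\Phi(S^{ab}))_{a<b}$ when $S$ has law $\RPC(\mu)$.
Under $\RPC(\zeta)$ both components are ultrametric, and they are increasing functions of one and the same cascade.

\section{The order parameter of the short-range model}
\label{s:main}

In this section $d$, $\beta$, $h$ and an admissible $\xi$ are arbitrary and fixed.

\subsection{Existence and ultrametricity}

\begin{theorem}[Existence of the order parameter]\label{t:limit}
There is an ordered probability measure $\zeta=\zeta_\xi$ with the following property.
For every standard boundary condition and every slowly vanishing sequence $t_L$, the law of $(O_L^{ab})_{a<b}$ under $\E\bk{\cdot}_{L,t_L}$ converges to $\RPC(\zeta)$.
The function $s$ is differentiable in each coefficient $w_{jk}$, and
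\begin{equation}
\int r^jq^k\,d\zeta=1-2\,\frac{\partial s(\xi)}{\partial w_{jk}},\qquad \int\xi\,d\zeta=a(\xi).
\label{e:moments}
\end{equation}
\end{theorem}

No subsequence is taken, and there is no average over the temperature or over the coefficients of the perturbation.
By a diagonal argument, the same law is obtained if one lets $L\to\infty$ first and $t\downarrow0$ afterwards, as in \cite{FMPP}.
The spin overlap is nonnegative even for $h=0$, because the perturbation contains an infinitesimal random field.

\subsection{Window overlaps}

The next theorem is our main result.

\begin{theorem}[Overlap locking]\label{t:lock}
For every standard boundary condition and every slowly vanishing sequence $t_L$,
\begin{equation}
\lim_{M\to\infty}\limsup_{L\to\infty}\ \Av_V\,\E\Bk{|O_V-O_L|^2}_{L,t_L}=0,
\label{e:lock}
\end{equation}
where $V$ runs over the windows of side $M$.
\end{theorem}

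The order of the limits matters here.
The window is fixed while $L\to\infty$, so the effect of the perturbation on the spins in it tends to zero.
Nevertheless the overlap of two replicas in the window reveals their overlap in the entire system.
This is stronger than the equality in law predicted in \cite{MPRRZ,P08}.

\begin{theorem}[Absence of the TNT scenario]\label{t:TNT}
If the $q$-marginal of $\zeta$ is a point mass, then so is the $r$-marginal.
For $h>0$ the converse also holds.
\end{theorem}

\subsection{Consequences for the unperturbed model}

A \emph{boundary weight} for $\La_M$ is a positive random function $W$ of the spins that have a neighbor outside $\La_M$.
It is required to be independent of the couplings and fields in $\La_M$.
It defines the Gibbs measure proportional to $W(\sigma)e^{-\beta H_{\La_M}(\sigma)}$.

Write $\omega=(J,g)$.
A \emph{translation-covariant metastate} \cite{AW,NS98} is a joint law of the disorder $\omega$ and a random probability measure $\Gamma$ on $\{-1,1\}^{\Z^d}$ with the following properties.
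\begin{itemize}
\item[(M1)] Almost surely, $\Gamma$ is a Gibbs measure of the unperturbed model with disorder $\omega$.
\item[(M2)] The joint law is translation invariant.
\item[(M3)] For each finitely supported $\Delta$, the conditional law of $\Gamma$ at disorder $\omega+\Delta$ is the conditional law of $\Gamma^\Delta$ at disorder $\omega$.
Here $\Gamma^\Delta$ is $\Gamma$ reweighted by $\exp[\beta\sum_b\Delta_b\sigma_b+\beta h\sum_x\Delta_x\sigma_x]$ and normalized.
\end{itemize}

\begin{theorem}[Ultrametric states of the unperturbed model]\label{t:meta}
\leavevmode
\begin{itemize}
\item[(i)] There are boundary weights $W_M$ for which the overlap array of the unperturbed model in $\La_M$ converges in law to $\RPC(\zeta)$ as $M\to\infty$.
\item[(ii)] There is a translation-covariant metastate such that, for independent replicas from $\Gamma$, the limits $O^{ab}=\lim_{M\to\infty}O^{ab}_{\La_M}$ exist in $L^2$ and have joint law $\RPC(\zeta)$.
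\end{itemize}
\end{theorem}

We finally compare this state with the ones given by the standard boundary conditions.

\begin{theorem}[Griffiths-type inequality]\label{t:Gr}
For the unperturbed model with any standard boundary condition,
\begin{equation}
\limsup_{L\to\infty}\E\bk{\xi(O_L)}_{L,0}\le
\limsup_{M\to\infty}\limsup_{L\to\infty}\Av_V\E\bk{\xi(O_V)}_{L,0}\le\int\xi\,d\zeta .
\label{e:Gr}
\end{equation}
Moreover $\E\bk{Q_L}_{L,0}\to\int q\,d\zeta$.
If $h>0$, then also $\E\bk{R_L}_{L,0}\to\int r\,d\zeta$.
\end{theorem}

In particular $\bar q=\int q\,d\zeta$ does not depend on $\xi$.
For a standard boundary condition, the fluctuation of the link overlap in the unperturbed model is measured by
\begin{equation}
v_0=\limsup_{M\to\infty}\limsup_{L\to\infty}\Av_V\E\bk{(Q_V-\bar q)^2}_{L,0}.
\end{equation}
By \eqref{e:tile} below and Jensen's inequality, $v_0\ge\limsup_L\E\bk{(Q_L-\bar q)^2}_{L,0}$.

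\begin{corollary}[Any RSB in the link overlap implies ultrametric RSB]\label{c:RSB}
We have
\begin{equation}
\sup_\xi\int(q-\bar q)^2\,d\zeta_\xi\ge v_0 .
\end{equation}
Hence, if $v_0>0$, the unperturbed model has a metastate whose overlaps form a nontrivial Ruelle cascade.
If in addition $h>0$, every admissible $\xi$ gives such a metastate.
\end{corollary}

\begin{proof}
For an admissible $\xi_0$ and $\ep>0$, the function $\xi=q^2+\ep\xi_0$ is admissible.
Theorem~\ref{t:Gr} and \eqref{e:tile} give
\[
v_0+\bar q^2\le\int q^2d\zeta_\xi+2\ep\,\xi_0(1,1).
\]
This proves the inequality.
Now let $h>0$ and suppose that $\zeta_\xi$ is the point mass at $o$.
Then the mean window overlap tends to $o$, and
\[
\xi(O_V)\ge\xi(o)+\nabla\xi(o)\cdot(O_V-o)+\kappa|O_V-o|^2 .
\]
So \eqref{e:Gr} forces $v_0=0$.
\end{proof}

\section{Proofs}
\label{s:proof}

All systems in this section, apart from one modification in section~\ref{s:pmeta}, are of the form treated in Lemma~\ref{L:gauge}.
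The letter $C$ denotes constants depending only on $d$, $\beta$, $h$ and $\xi$.

For $L\ge 2M$ and $y\in\La_M$, let $\calT=\calT_y$ be the family of cubes $y+Mz+\La_M$, $z\in\Z^d$, contained in $\La_L$.
We call it a tiling, and write $\Av_{V\in\calT}$ for the uniform average over it.
Each window of side $M$ belongs to exactly one tiling, so $\Av_V$ is a convex combination of these averages.
Put $\ep_{L,M}=1/M+M/L$.
A tiling covers a fraction $\theta\ge1-CM/L$ of the sites, and its cubes contain all but a fraction $C\ep_{L,M}$ of the bonds.
Therefore, for all pairs of configurations,
\begin{equation}
\Bigl|O_L-\Av_{V\in\calT}O_V\Bigr|\le C\ep_{L,M}.
\label{e:tile}
\end{equation}
Since $\xi$ is Lipschitz and uniformly convex, this implies
\begin{equation}
\Av_{V\in\calT}\xi(O_V)-\xi(O_L)\ \ge\ \kappa\Av_{V\in\calT}|O_V-O_L|^2-C\ep_{L,M}.
\label{e:Jensen}
\end{equation}

\subsection{Proofs of Theorems \ref{t:limit}, \ref{t:lock} and \ref{t:Gr}}

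Everything rests on the following two bounds, which are proved in the next subsection.

\begin{lemma}\label{L:main}
Fix a standard boundary condition.
\begin{itemize}
\item[(a)] For every sequence $t_L\ge0$ that tends to zero,
\begin{equation}
\limsup_{M\to\infty}\limsup_{L\to\infty}\Av_V\E\bk{\xi(O_V)}_{L,t_L}\le a(\xi).
\label{e:upper}
\end{equation}
\item[(b)] If $t_L$ is slowly vanishing, then $s_L(\xi):=\{p_L(t_L\xi)-p_L(0)\}/t_L$ tends to $s(\xi)$, and
\begin{equation}
\liminf_{L\to\infty}\E\bk{\xi(O_L)}_{L,t_L}\ge a(\xi).
\label{e:lower}
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:lock} given Lemma~\ref{L:main}]
Average \eqref{e:Jensen} over the tilings and take the expectation.
Let $L\to\infty$ and then $M\to\infty$.
By \eqref{e:upper} and \eqref{e:lower}, the upper limit of the left-hand side is at most zero.
This gives \eqref{e:lock}.
The same argument shows that
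\begin{equation}
\E\bk{\xi(O_L)}_{L,t_L}\to a(\xi).
\label{e:axi}
\end{equation}
\end{proof}

We shall use an elementary fact about functions on an open interval in $(0,\infty)$.
\begin{itemize}
\item[($*$)] Let $\varphi_L(w)$ be differentiable, concave in $w$ and convex in $\sqrt w$, and suppose that $\varphi_L\to\varphi$ pointwise.
Then $\varphi$ is differentiable and $\varphi_L'\to\varphi'$.
\end{itemize}
Indeed, concavity makes the left derivative of $\varphi$ at least as large as the right derivative, and convexity in $\sqrt w$ gives the opposite inequality.
Derivatives of concave functions converge wherever the limit is differentiable.

\begin{proof}[Proof of Theorem~\ref{t:limit} given Lemma~\ref{L:main}]
We first identify the law of a single overlap.
Fix a monomial $c(r,q)=r^jq^k$ with $j+k\ge1$, and vary the coefficient $w=w_{jk}$ alone.
The function $\xi$ remains admissible for $w$ in an open interval around its original value.
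On this interval $s_L(\xi)\to s(\xi)$ by Lemma~\ref{L:main}(b).
By Lemma~\ref{L:gauge}, $s_L(\xi)$ is concave in $w$ and convex in $\sqrt w$, with derivative $\frac12\{1-\E\bk{c(O_L)}_{L,t_L}\}$.
Hence ($*$) gives
\[
\E\bk{c(O_L)}_{L,t_L}\to1-2\,\partial s/\partial w_{jk}.
\]
All moments converge, so the law of $O_L$ converges to a measure $\zeta$ on $[-1,1]^2$.
It depends neither on the boundary condition nor on $(t_L)$.
Together with \eqref{e:axi}, this proves \eqref{e:moments}.

Next we derive the Ghirlanda--Guerra identities.
The exponent in \eqref{e:weight} contains the term $\sqrt{u_L}\,Y$, where $Y=Y^{jk}_{\La_L}$ and $u_L=t_LL^dw_{jk}\to\infty$.
Let $F$ be a function of $n$ replicas with $|F|\le1$, and abbreviate $c^{ab}=c(O_L^{ab})$.
Gaussian integration by parts gives
\[
\E\bk{F\,Y(\sigma^1)}=\sqrt{u_L}\;\E\Bigl\langle F\Bigl(1+\sum_{l=2}^nc^{1l}-n\,c^{1,n+1}\Bigr)\Bigr\rangle,
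\qquad
\E\bk{Y(\sigma^1)}=\sqrt{u_L}\,\bigl(1-\E\bk{c^{12}}\bigr).
\]
By Lemma~\ref{L:gauge}(iii), the variance of $Y(\sigma^1)$ under $\E\bk{\cdot}$ is at most $1$.
Therefore
\[
\Bigl|\,n\,\E\bk{F\,c^{1,n+1}}-\E\bk F\,\E\bk{c^{12}}-\sum_{l=2}^n\E\bk{F\,c^{1l}}\Bigr|\le u_L^{-1/2}.
\]
Let $O^{ab}=(R^{ab},Q^{ab})$ be any subsequential limit in law of the overlap array.
It satisfies \eqref{e:GG} for polynomial $f$ and continuous $F$, hence for all bounded measurable $f$ and $F$.
Theorem~\ref{t:Pan} applies to each of $R$, $Q$ and $S=(R+Q)/2$.
All three arrays are thus nonnegative and ultrametric.

It remains to see that $\zeta$ is ordered, for which we follow the synchronization argument of Panchenko \cite{Psync}.
Suppose that the support contains $(r,q)$ and $(r',q')$ with $r<r'$ and $q>q'$.
Take small neighborhoods $U$ and $U'$ of these points.
By \eqref{e:GG} with $n=2$, the event $\{O^{12}\in U,\ O^{13}\in U'\}$ has probability at least $\zeta(U)\zeta(U')/2>0$.
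On this event $R^{12}<R^{13}$ and $Q^{13}<Q^{12}$.
Ultrametricity of $R$ and $Q$ gives $R^{23}=R^{12}$ and $Q^{23}=Q^{13}$.
Then $S^{23}<\min\{S^{12},S^{13}\}$, a contradiction.
So $O^{ab}=\Phi(S^{ab})$, and every subsequential limit has the law $\RPC(\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Gr} given Lemma~\ref{L:main}]
The first inequality in \eqref{e:Gr} follows from \eqref{e:Jensen}.
The second is \eqref{e:upper} with $t_L=0$, combined with \eqref{e:moments}.

For the mean overlap, take any $t_L\ge0$ tending to zero.
Let $\varphi_L(w)$ be the value of $p_L(t_L\xi)$ when $\beta J_b$ is replaced by $\sqrt w\,J_b$ for all $b\in B(\La_L)$.
The boundary term and the perturbation contribute $o(1)$, by Lemma~\ref{L:gauge}(i).
So $\varphi_L$ converges, by Lemma~\ref{L:limit} at other values of $\beta$ and $h$, to a limit that does not depend on $(t_L)$.
Since
\[
\varphi_L'(\beta^2)=\frac{|B(\La_L)|}{2L^d}\bigl(1-\E\bk{Q_L}_{L,t_L}\bigr),
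\]
fact ($*$) shows that $\E\bk{Q_L}_{L,t_L}$ has a limit independent of $(t_L)$.
We conclude by comparing $t_L=0$ with a slowly vanishing sequence.
For $h>0$, the same argument with the variance of the field applies to $R_L$.
\end{proof}

\subsection{Proofs of Lemmas \ref{L:limit} and \ref{L:main}}
\label{s:blocks}

Write $p^\circ_M$ for $p_M$ with the open boundary condition, where now $M\ge2$.
For fixed $t$ we have $0\le p^\circ_M(t\xi)\le C(1+t)$.

\begin{proof}[Proof of Lemma~\ref{L:limit}]
We use the interpolation of Guerra and Toninelli \cite{GT}.
Fix a tiling $\calT$, and compare $\sqrt t\,X^\xi_{\La_L}$ with the sum $\sqrt t\sum_{V\in\calT}X^\xi_V$ of independent fields.
The difference of their covariances is
\[
D(\sigma,\sigma')=tL^d\Bigl\{\xi(O_L)-\theta\Av_{V\in\calT}\xi(O_V)\Bigr\}.
\]
We have $D(\sigma,\sigma)\ge0$, and $D(\sigma,\sigma')\le CtL^d\ep_{L,M}$ by \eqref{e:Jensen}.
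By \eqref{e:interp}, replacing the first field by the second raises $\E\log Z$ by at most $CtL^d\ep_{L,M}$.

Now delete the boundary term, and every term of $H_{\La_L}$ that is not contained in a cube of $\calT$.
By Lemma~\ref{L:gauge}(i), this does not increase $\E\log Z$.
What remains is a family of independent cubes, together with some free spins.
Hence
\begin{equation}
p_L(t\xi)\ge p^\circ_M(t\xi)-C(1+t)\,\ep_{L,M}.
\label{e:super}
\end{equation}
Letting $L\to\infty$ and then $M\to\infty$ shows that $p^\circ_L(t\xi)$ converges.
It also shows that $p^\circ_M(t\xi)\le p(t\xi)+C(1+t)/M$.
The boundary term has total variance $O(L^{d-1})$, so $0\le p_L-p_L^\circ\le C/L$.
This proves all assertions except the second inequality in \eqref{e:finite}.

For that inequality, take $t=0$.
The deleted terms have total variance at most $CL^d\ep_{L,M}$, and there are at most $CML^{d-1}$ free spins.
Thus $p_L(0)\le p^\circ_M(0)+C\ep_{L,M}$.
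Letting $L\to\infty$ gives $p(0)\le p^\circ_M(0)+C/M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:main}]
(a) Fix a tiling $\calT$.
To the exponent in \eqref{e:weight}, taken at $t=t_L$, add an independent field $\sqrt u\sum_{V\in\calT}X_V^\xi$.
Let $G(u)$ be $L^{-d}\E\log Z$ for the resulting system.
By Lemma~\ref{L:gauge}, $G$ is concave.
So for every $u>0$,
\begin{equation}
\frac\theta2\Bigl\{\xi(1,1)-\Av_{V\in\calT}\E\bk{\xi(O_V)}_{L,t_L}\Bigr\}=G'(0)\ge\frac{G(u)-G(0)}u .
\label{e:tangent}
\end{equation}
Here $G(0)=p_L(t_L\xi)$, which tends to $p(0)$ because $0\le p_L(t_L\xi)-p_L(0)\le Ct_L$.

To bound $G(u)$, delete the original perturbation, the boundary term, and every term of $H_{\La_L}$ not contained in a cube of $\calT$.
This gives $G(u)\ge\theta\,p^\circ_M(u\xi)$.
Since $\theta\to1$ uniformly over the tilings, \eqref{e:tangent} yields
\[
\limsup_{L\to\infty}\Av_V\E\bk{\xi(O_V)}_{L,t_L}\le\xi(1,1)-2\,\frac{p^\circ_M(u\xi)-p(0)}u .
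\]
Let $M\to\infty$ at fixed $u$, using Lemma~\ref{L:limit}, and then let $u\downarrow0$.
The right-hand side tends to $a(\xi)$.

(b) By \eqref{e:finite} and \eqref{e:slope}, for large $L$,
\begin{equation}
s_L(\xi)\le\frac{p(t_L\xi)-p(0)}{t_L}+\frac{C}{L\,t_L}\le s(\xi)+\frac C{L\,t_L}.
\label{e:sL}
\end{equation}
On the other hand, concavity gives $s_L(\xi)\ge\{p_L(u\xi)-p_L(0)\}/u$ as soon as $t_L\le u$.
Letting $L\to\infty$ and then $u\downarrow0$, we find $s_L(\xi)\to s(\xi)$.
Finally, the derivative of a concave function at the right end of an interval is at most its mean slope on the interval.
Thus
\[
\tfrac12\bigl\{\xi(1,1)-\E\bk{\xi(O_L)}_{L,t_L}\bigr\}=\frac{d}{dt}\,p_L(t\xi)\Big|_{t=t_L}\le s_L(\xi),
\]
which gives \eqref{e:lower}.
\end{proof}

\subsection{Proof of Theorem \ref{t:TNT}}

Let $\Cov$ be the covariance under $\bk{\cdot}_{L,t_L}$ at fixed disorder.
For non-random functions $\phi,\psi$ of the spins, put $\delta(\phi,\psi)=\E[\Cov(\phi,\psi)^2]$.
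The next lemma says that small covariances of bond variables imply small covariances of their products.

\begin{lemma}\label{L:shift}
Let $P\subset B(\La_L)$ consist of $m\ge1$ bonds, and put $\phi_P=\prod_{b\in P}\sigma_b$.
If $|\psi|\le1$, then
\begin{equation}
\delta(\phi_P,\psi)\le K\sum_{b\in P}\delta(\sigma_b,\psi)^{1/2},
\end{equation}
where $K$ depends only on $m$ and $\beta$.
\end{lemma}

\begin{proof}
Fix $T\subset P$.
A superscript $u\in[0,1]$ indicates that $J_b$ is replaced by $J_b+u$ for all $b\in T$.
The density of the shifted disorder with respect to the original one has second moment at most $e^m$.
Since $|\Cov(\sigma_b,\psi)|\le1$, the Cauchy--Schwarz inequality gives
\[
\E\bigl[\Cov^u(\sigma_b,\psi)^2\bigr]\le e^{m/2}\,\delta(\sigma_b,\psi)^{1/2}.
\]
We also have $\frac d{du}\bk\psi^u=\beta\sum_{b\in T}\Cov^u(\sigma_b,\psi)$.
It follows that
\[
\E\bigl[(\bk\psi^1-\bk\psi^0)^2\bigr]\le\beta^2m\,e^{m/2}\sum_{b\in P}\delta(\sigma_b,\psi)^{1/2}.
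\]
With $W_T=\exp(\beta\sum_{b\in T}\sigma_b)\le e^{\beta m}$, we have $\Cov(W_T,\psi)=\bk{W_T}\,(\bk\psi^1-\bk\psi^0)$.
So the asserted bound holds with $W_T$ in place of $\phi_P$.
Because $\sigma_b=(e^{\beta\sigma_b}-\cosh\beta)/\sinh\beta$, the product $\phi_P$ is a linear combination of the $W_T$, with coefficients depending only on $m$ and $\beta$.
\end{proof}

For a function $k$ of two replicas, set $\calD[k]=k^{12}-k^{13}-k^{42}+k^{43}$.
Suppose that $k(\sigma,\sigma')=\int\phi(\sigma)\phi(\sigma')\,\lambda(d\phi)$ for a probability measure $\lambda$.
Then $\calD[k]=\int\{\phi(\sigma^1)-\phi(\sigma^4)\}\{\phi(\sigma^2)-\phi(\sigma^3)\}\,\lambda(d\phi)$, and hence
\begin{equation}
\E\bk{\calD[k]^2}=4\iint\delta(\phi,\psi)\,\lambda(d\phi)\lambda(d\psi).
\label{e:D1}
\end{equation}

We also need the limit of this quantity for $k=f(O_L)$, with $f$ continuous.
Put $m_i=\int f^id\zeta$ and $f^{ab}=f(O^{ab})$.
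The identities \eqref{e:GG} give $\E[f^{12}f^{13}]=(m_2+m_1^2)/2$ and $\E[f^{12}f^{34}]=(m_2+2m_1^2)/3$.
Therefore
\begin{equation}
\lim_{L\to\infty}\E\Bk{\calD[f(O_L)]^2}
=4\bigl(m_2-2\,\E[f^{12}f^{13}]+\E[f^{12}f^{34}]\bigr)=\tfrac43\Var_\zeta(f).
\label{e:D2}
\end{equation}

Assume now that the $q$-marginal of $\zeta$ is a point mass.
By \eqref{e:D1} and \eqref{e:D2} with $k=Q_L$, the average $\bar\delta_L$ of $\delta(\sigma_b,\sigma_{b'})$ over all $b,b'\in B(\La_L)$ tends to zero.

Fix $M$ and consider $k_M=\Av_VR_V^2$.
For this function, $\lambda$ is the law of $\phi=\sigma_x\sigma_y$, where $V$ is a uniformly chosen window and $x,y$ are uniform in $V$.
Such a $\phi$ is either constant or equal to $\phi_P$ for a path $P$ in $V$.
Applying Lemma~\ref{L:shift} to each argument in turn, we get for paths $P$ in $V$ and $P'$ in $V'$
\[
\delta(\phi_P,\phi_{P'})\le K_M\sum_{b\in B(V)}\sum_{b'\in B(V')}\delta(\sigma_b,\sigma_{b'})^{1/4},
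\]
with $K_M$ independent of $L$.
Each bond lies in at most $M^d$ windows, and there are at least $(L/2)^d$ windows.
So \eqref{e:D1} and Jensen's inequality give
\[
\E\bk{\calD[k_M]^2}\le K_M'\,\bar\delta_L^{\,1/4}\to0\qquad\text{as }L\to\infty .
\]
On the other hand, $(k_M-R_L^2)^2\le4\Av_V(R_V-R_L)^2$.
By Theorem~\ref{t:lock}, letting $M\to\infty$ shows that $\E\bk{\calD[R_L^2]^2}\to0$.
By \eqref{e:D2}, $r^2$ is constant under $\zeta$.
Since $r\ge0$, so is $r$.

For $h>0$, the proof of Lemma~\ref{L:shift} also works with sites in place of bonds, by shifting the $g_x$; the constant then depends on $h$ as well.
It bounds $\delta(\sigma_b,\sigma_{b'})$ by a constant times $\sum_{x\in b,\,x'\in b'}\delta(\sigma_x,\sigma_{x'})^{1/4}$.
Thus $\E\bk{\calD[R_L]^2}\to0$ implies $\E\bk{\calD[Q_L]^2}\to0$, and \eqref{e:D2} gives the converse.\qed

\subsection{Proof of Theorem \ref{t:meta}}
\label{s:pmeta}

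Fix a standard boundary condition and a slowly vanishing sequence $t_L$.
We first make precise the statement that the perturbation is invisible in a window $V$.
Let $\hat\sigma$ be obtained from $\sigma$ by setting all spins in $V$ to $+1$.
Let $\bk{\cdot}^V$ be the average in which $X^\xi_{\La_L}(\sigma)$ in \eqref{e:weight} is replaced by $X^\xi_{\La_L}(\hat\sigma)$.
The replacement changes $O_L$ by at most $C|V|/L^d$, so it changes the covariance of the perturbation by at most $Ct_L|V|$.
By \eqref{e:interpF}, for every function $F$ of $n$ replicas and of $\omega$ with $|F|\le1$,
\begin{equation}
\bigl|\E\bk F_{L,t_L}-\E\bk F^V\bigr|\le Cn^2\,t_L|V|.
\label{e:invisible}
\end{equation}

(i) Let $e_M$ be the upper limit over $L$ in \eqref{e:lock}, so that $e_M\to0$.
For each $M$, choose $L\ge M^2$ and a window $V$ of side $M$ such that
\[
t_LM^d\le1/M,\qquad \E\bk{|O_V-O_L|^2}_{L,t_L}\le e_M+1/M .
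\]
By Theorem~\ref{t:limit} and \eqref{e:invisible}, the law of $(O_V^{ab})$ under $\E\bk{\cdot}^V$ converges to $\RPC(\zeta)$ as $M\to\infty$.

Under $\bk{\cdot}^V$, the marginal of the spins in $V$ is proportional to $W(\sigma)e^{-\beta H_V(\sigma)}$.
Here $W$ is the exponential of all the remaining terms, summed over the spins outside $V$.
These terms involve the spins of $V$ only at its boundary, and they are independent of the couplings and fields in $V$.
Thus $W$ is a boundary weight.
It remains to translate $V$ onto $\La_M$.

(ii) Extend configurations by $+1$ outside $\La_L$.
Translate $\omega$ and the Gibbs measure of \eqref{e:weight}, at $t=t_L$, so that a uniformly chosen site of $\La_L$ moves to the origin.
The laws of the resulting pairs $(\omega,\Gamma_L)$ are tight.
Let $(\omega,\Gamma)$ be a subsequential limit.
Property (M2) follows from the averaging over sites.

For (M3), suppose that the support of $\Delta$ lies inside the translated box, which happens with probability tending to one.
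Replacing $\omega$ by $\omega+\Delta$ then replaces $\Gamma_L$ by $\Gamma_L^\Delta$.
The Gaussian change of measure gives, for bounded continuous $\varphi$,
\[
\E\,\varphi(\omega+\Delta,\Gamma_L^\Delta)=\E\bigl[\varphi(\omega,\Gamma_L)\,e^{\Delta\cdot\omega-|\Delta|^2/2}\bigr]+o(1).
\]
The map $\Gamma\mapsto\Gamma^\Delta$ is continuous, and the exponential factor is uniformly integrable.
So the identity holds exactly in the limit, and it is equivalent to (M3).

For (M1), fix a cube $V$ and a local function $f$.
Let $\gamma_Vf$ be the conditional expectation of $f$ given the spins outside $V$, as prescribed by the unperturbed Hamiltonian.
Put $\psi=f-\gamma_Vf$.
If $V$ does not touch the boundary of the box, then $\bk\psi^V=0$.
Apply \eqref{e:invisible} to $F=\psi(\sigma^1)\psi(\sigma^2)$, which is bounded and continuous in $\omega$.
In the limit we obtain $\E[\Gamma(\psi)^2]=0$.
Countably many choices of $V$ and $f$ give (M1).

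Finally, by (M2) the replicas drawn from $\Gamma$ form a stationary random field.
The mean ergodic theorem shows that $O^{ab}_{\La_M}$ converges in $L^2$.
For fixed $M$, the law of $(O^{ab}_{\La_M})$ is the subsequential limit of the law of the overlap array in a uniformly chosen window of side $M$.
By Theorems~\ref{t:limit} and \ref{t:lock}, it tends to $\RPC(\zeta)$ as $M\to\infty$.\qed

\section{Discussion}
\label{s:dis}

We have shown that the stochastically stable overlap distribution of the EA model has the three properties recalled for the ferromagnet in section~\ref{s:intro}.
It exists and is given by derivatives of the free energy.
It is the overlap distribution seen in windows, and so it describes Gibbs states of the unperturbed Hamiltonian.
It dominates the fluctuations present without the perturbation.
For this order parameter, the objection that global overlaps may be unrelated to pure states does not apply, and ultrametricity is automatic.
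Three questions are left open.

First, $\zeta$ may be a point mass.
The droplet theory predicts this in every dimension, while RSB theory predicts the opposite at low temperature in high enough dimension.
Our results do not decide between them.

Second, we do not know whether the perturbation can be omitted for a standard boundary condition.
The only place where we need $Lt_L\to\infty$, rather than $L^dt_L\to\infty$, is \eqref{e:sL}.
For $t=0$ we have the inequality \eqref{e:Gr}, but not the equality.
Such an equality would have to use more of the geometry than we have used.
Apart from Theorem~\ref{t:TNT}, our proofs apply equally to two uncoupled copies of the lattice.
If each copy had a nontrivial cascade, the link overlap of the pair would not be ultrametric until a perturbation synchronized the copies.
For the same reason, Theorem~\ref{t:TNT} leaves room for a TNT behavior of the strictly unperturbed periodic model.
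It shows that such a behavior could not survive a slowly vanishing perturbation.

Third, we have not proved that $\zeta_\xi$ is independent of $\xi$, although its mean link overlap is.
By \eqref{e:moments}, independence holds if the slope $s(\xi)$ is linear in $\xi$.

\appendix
\section{Gaussian inequalities}
\label{s:gauss}

We first recall Gaussian interpolation \cite{Pbook}.
Let $U_0$ and $U_1$ be centered Gaussian fields on a finite configuration space.
Assume that they are independent of each other and of a further random function $U$ with integrable values.
Let $D$ be the covariance of $U_1$ minus that of $U_0$.
For the weight $\exp(U+\sqrt u\,U_1+\sqrt{1-u}\,U_0)$, integration by parts gives
\begin{equation}
\frac d{du}\,\E\log Z_u=\tfrac12\,\E\Bk{D(\sigma^1,\sigma^1)-D(\sigma^1,\sigma^2)}_u .
\label{e:interp}
\end{equation}
Let $F$ be a function of $n$ replicas with $|F|\le1$, possibly random but independent of $U_0$ and $U_1$ jointly with $U$.
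The same computation gives
\begin{equation}
\bigl|\E\bk F_1-\E\bk F_0\bigr|\le3n^2\max|D| .
\label{e:interpF}
\end{equation}

The concavity in the next lemma is known; see \cite[Proposition 5.5]{CHI}, \cite[Section 4]{ALMP} and \cite[Lemma 1.1]{FPR2}.
We include the proof by conditioning on replicas, which follows \cite{ALMP}.

\begin{lemma}\label{L:gauge}
Let $A_1,\ldots,A_m$ be subsets of a finite set of sites, let $z_1,\ldots,z_m$ be independent standard Gaussian variables, and let $v_i\ge0$.
Put
\[
U(\sigma)=\sum_i\sqrt{v_i}\,z_i\,\sigma_{A_i},\qquad Z=\sum_\sigma e^{U(\sigma)},\qquad \mathcal F(v)=\E\log Z .
\]
\begin{itemize}
\item[(i)] $\mathcal F$ is continuously differentiable on $[0,\infty)^m$, and $\partial\mathcal F/\partial v_i=\frac12\{1-\E\bk{\sigma_{A_i}}^2\}\in[0,\frac12]$.
\item[(ii)] $\mathcal F$ is concave in $(v_i)$ and convex in $(\sqrt{v_i})$.
\item[(iii)] For real $\alpha_i$, the variance of $Y(\sigma)=\sum_i\alpha_iz_i\sigma_{A_i}$ under $\E\bk{\cdot}$ is at most $\sum_i\alpha_i^2$.
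\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{e:interp}.
The convexity in (ii) holds because $\log Z$ is a convex function of the coefficients of $U$.

Under $\E\bk{\cdot}$, the conditional density of $z$ given $n$ replicas is proportional to
\begin{equation}
\exp\Bigl[-\tfrac12|z|^2+\sum_{a=1}^nU(\sigma^a)-n\log Z\Bigr].
\label{e:cond}
\end{equation}
Since $U$ is linear and $\log Z$ is convex in $z$, the Hessian of minus the exponent is at least the identity.
The Brascamp--Lieb inequality \cite[Theorem 4.1]{BL} then bounds the conditional variance of a linear function $\ell\cdot z$ by $|\ell|^2$.
For a configuration $\tau$, the gauge transformation $z_i\mapsto z_i\tau_{A_i}$ preserves $|z|$ and $Z$.
It turns $U(\sigma)$ into $U(\sigma\tau)$ and $Y(\sigma)$ into $Y(\sigma\tau)$.

For $n=1$, this symmetry shows that the conditional mean of $Y(\sigma^1)$ does not depend on $\sigma^1$.
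The variance bound then gives (iii).

For the concavity, let $v_i(u)$ be affine in $u$ and positive, and put $\alpha_i=\frac d{du}\sqrt{v_i}$.
Then $\frac{d^2}{du^2}\sqrt{v_i}=-\alpha_i^2/\sqrt{v_i}$, and (i) gives
\[
\frac{d^2\mathcal F}{du^2}=\tfrac12\,\E\Bk{\{Y(\sigma^1)-Y(\sigma^2)\}^2}-\sum_i\alpha_i^2\bigl(1-\E\bk{\sigma_{A_i}}^2\bigr).
\]
Use \eqref{e:cond} with $n=2$.
The gauge transformation with $\tau=\sigma^1\sigma^2$ preserves this density and reverses the sign of $Y(\sigma^1)-Y(\sigma^2)$.
So this difference has conditional mean zero.
Its conditional second moment is therefore at most $2\sum_i\alpha_i^2(1-\sigma^1_{A_i}\sigma^2_{A_i})$.
Averaging over the replicas gives $d^2\mathcal F/du^2\le0$.
Concavity extends to vanishing variances by continuity.
\end{proof}

The infinite series defining $X^\xi_V$ is covered by this lemma.
After any one term $Y^{jk}_V$ is set aside, the remaining terms can be collected according to the finitely many subsets $A\subset V$.

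\end{document}
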